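\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfC}{\mathbf C}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Boundedly Many Representations]
{A Waring Problem with Boundedly Many Representations for Simple Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_1$ and $w_2$ be nontrivial words. We prove that there is a constant $K$ such that every sufficiently large finite simple group $G$ of Lie type has subsets $C_i\subseteq w_i(G)$, of size at most $K|G|^{1/2}$, for which each element of $G$ has at least one and at most $K$ representations as $c_1c_2$ with $c_i\in C_i$. The constant is independent of the rank and of the field. For these groups, this replaces the logarithmic bound of Larsen and Tiep on the average number of representations by a constant bound on the maximum.
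\end{abstract}

\maketitle

\section{Introduction}

A word $w$ in a free group can be evaluated on any group $G$, and we write $w(G)$ for its set of values. Larsen, Shalev and Tiep \cite{LS,LST1} showed that $w_1(G)w_2(G)=G$ whenever $w_1,w_2$ are nontrivial and $G$ is a sufficiently large finite non-abelian simple group. For $X,Y\subseteq G$, put
$$r_{X,Y}(g):=|\{(x,y)\in X\times Y\mid xy=g\}|.$$

In the classical Waring problem, Vu \cite{Vu} found sets of $m$th powers which represent every large integer, but only logarithmically often. Motivated by this, Larsen and Tiep \cite[Theorem 1.1]{LT1} found $C_i\subseteq w_i(G)$ of size $O(|G|^{1/2}\log^{1/2}|G|)$ with $C_1C_2=G$. Thus $r_{C_1,C_2}$ is $O(\log|G|)$ on average. Unlike Vu's theorem, theirs does not bound the individual values.

The strongest form of thinness is a bounded representation function. Erd\H os and Tur\'an \cite{ET} conjectured that no basis of order $2$ of the natural numbers has one. Such bases do exist in finite cyclic groups, by a construction of Ruzsa \cite{Ru}. We obtain a bounded representation function inside word images.

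\begin{thm}\label{main}
For any nontrivial words $w_1,w_2$ there is a constant $K$ with the following property. Every finite simple group $G$ of Lie type and of order at least $K$ has subsets $C_1\subseteq w_1(G)$ and $C_2\subseteq w_2(G)$ such that $|C_i|\le K|G|^{1/2}$ and
$$1\le r_{C_1,C_2}(g)\le K\qquad\text{for all }g\in G.$$
\end{thm}

Both bounds are optimal up to the value of $K$. The theorem covers all large non-abelian simple groups except the alternating groups, for which we leave the question open. When $w_1=w_2$, we make no claim about $r_{C_1,C_1}$ or $r_{C_2,C_2}$.

Independent random choices cannot give Theorem \ref{main}. We start instead from the factorization of a group into a subgroup and a transversal, as in \cite{KL} and \cite[\S5]{LT1}. We then move the factors into the word images by means of a subgroup $U$, some of whose cosets lie in $w_1(G)$ and most of whose cosets meet $w_2(G)$. Our use of unipotent radicals for this purpose is modelled on the Gauss decomposition with prescribed semisimple part of Ellers and Gordeev \cite{EG}. The construction misses a set of density $|G|^{-c}$. We cover that set by smaller factors in random position, and bound the products between the different pieces.

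Groups of bounded rank are treated in \S3, and classical groups of large rank in \S\S4--6. Throughout, $N$ is the order of the group denoted $G$, and random choices are uniform and independent unless we say otherwise.

\section{Probabilistic Tools}

If the probabilities of some independent events have sum at most $\eta$, then the probability that at least $m$ of them occur is at most $\eta^m$. We need this in two stages. A \emph{cluster} is a random set obtained by first choosing a parameter and then, given the parameter, choosing the elements independently.

\begin{lem}\label{cluster}
Let $Y\subseteq G$ be a union of at most $N$ independent clusters, and $\mathcal F$ a family of at most $N$ subsets of $G$. Suppose that, for each $F\in\mathcal F$, the expected number of chosen elements in $F$ is at most $N^{-c}$, and that the same bound holds for each single cluster conditioned on any value of its parameter. Then, with probability at least $1-2/N$, we have $|Y\cap F|\le\lceil 3/c\rceil^2$ for all $F\in\mathcal F$.
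\end{lem}

\begin{proof}
Put $m=\lceil 3/c\rceil$. The probability that $m$ clusters meet $F$ is at most $N^{-3}$. So is the probability that a given cluster has $m$ elements in $F$. Sum over $F$ and over the clusters.
\end{proof}

The next statement is phrased in terms of rectangles, as in communication complexity.

\begin{prop}\label{rect}
Fix $\delta,\eps\in(0,1/2)$ and let $W_1,W_2\subseteq G$. For large $N$ there is $m\le N^\eps$ such that random $g_1,\dots,g_m\in G$ have the following property with probability $1-o(1)$. There are sets $A_s\subseteq W_1g_s^{-1}$ and $B_s\subseteq g_sW_2$ such that every $(a,b)\in G^2$ lies in $O_{\delta,\eps}(1)$ of the rectangles $A_s\times B_s$, and in at least one if $r_{W_1,W_2}(ab)\ge\delta N$.
\end{prop}

\begin{proof}
Take a random array $(g_{ij})$ with $\lceil N^{\eps/2}\rceil$ rows and $k$ columns, where $k$ is maximal with $\delta^k\ge N^{-\eps/4}$. Put $a\in A_{ij}$ if $i$ is the first row with $ag_{il}\in W_1$ for all $l$. Put $b\in B_{ij}$ if $j$ is the first column with $g_{ij}^{-1}b\in W_2$. These rectangles are pairwise disjoint.

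Suppose $r_{W_1,W_2}(ab)\ge\delta N$. Then $|W_1|\ge\delta N$, so no row suits $a$ with probability at most $\exp(-N^{\eps/4})$. Given that $i$ is the first suitable row, the $ag_{ij}$ are independent and uniform in $W_1$. Each $g_{ij}^{-1}b=(ag_{ij})^{-1}ab$ then lies in $W_2$ with probability at least $\delta$. So $(a,b)$ is uncovered with probability at most
$$\exp(-N^{\eps/4})+(1-\delta)^k\le N^{-c},$$
where $c=c(\delta,\eps)>0$. Now use $\lceil3/c\rceil$ independent arrays.
\end{proof}

\section{Simple Groups of Bounded Rank}

In this section we prove the following.

\begin{thm}\label{bounded}
Theorem \ref{main} holds for groups of rank at most $r_0$, with $K$ depending on $w_1,w_2,r_0$.
\end{thm}

Let $G=\cG^F$, with $\cG$ simple and simply connected of rank $r\le r_0$. Let $q$ be the field parameter, which for Suzuki and Ree groups is a half-integral power of $2$ or $3$, and assume that $q$ is large. Let $W_i$ be the inverse image of $w_i(G/\bfZ(G))$. The center is bounded, so it suffices to find the required sets inside $W_1$ and $W_2$.

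Let $B=TU$ be a Borel subgroup, with $U$ unipotent. Then $N\asymp|T||U|^2$, $|T|\le|U|$, and $T$ is a product of at most $r$ cyclic groups of order at least $q-1$. All but $O(N/q)$ elements $e$ lie in the big Bruhat cell, and these satisfy $U\cap eBe^{-1}=1$.

\begin{lem}\label{dense}
There is $\delta=\delta(w_1,w_2,r_0)>0$ such that
\begin{enumerate}[\rm(i)]
\item $r_{W_1,W_2}(z)\ge\delta N$ for all non-central $z$;
\item $D:=\{t\in T\mid tU\subseteq W_1\}$ has at least $\delta|T|$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
The $W_i$ have density bounded below \cite[Proposition 7]{La}. For normal subsets of density bounded below in a simple group of bounded rank, every nontrivial element has $1+o(1)$ times the average number of representations \cite[Theorem A(iv)]{LST2}. This gives (i).

If $t\in T$ is regular, then $\bfC_U(t)=1$, so $tU=t^U$. Hence we need a positive proportion of regular values of $w_1$ in $T$. Outside the Suzuki--Ree case, \cite[Corollary 5.3.3]{LST1} gives a positive proportion of values in every maximal torus, and the non-regular elements have proportion $O(1/q)$.

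In the Suzuki--Ree case, $F$ is an odd power of an isogeny whose square is the $p$-Frobenius. Write $T=\cT^F$, let $w_1$ have $l$ letters, and put
$$\cV:=\{(\mathbf g,h\cT)\in\cG^l\times\cG/\cT\mid h^{-1}w_1(\mathbf g)h\in\cT\text{ is regular}\}.$$
This is an \'etale Galois cover of an open subset of $\cG^l$, with group the Weyl group. It is irreducible. Otherwise, over a large finite field over which all components are defined, the Frobenius elements would lie in conjugates of a proper subgroup of the Weyl group. Some maximal torus of the untwisted group would then contain no regular value, contrary to the previous paragraph.

The twisted Lang--Weil estimate (see \cite[\S2]{LST2}) now gives $|\cV^F|\sim q^{\dim\cV}$. By Lang's theorem, for a positive proportion of $\mathbf g\in G^l$ the value $w_1(\mathbf g)$ is $G$-conjugate to a regular element of $T$. The word map is dominant \cite{Bo}, so outside a fixed proper closed subset of $\cG^l$ the inverse image of a regular class has codimension $r$. By the Larsen--Pink inequality \cite[\S4]{LP}, subvarieties of codimension $j$ in a fixed family contain $O(N^lq^{-j})$ points of $G^l$. Hence at least a constant times $q^r$ regular elements of $T$ occur.
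\end{proof}

Call a coset $Uy$ \emph{rich} if $|Uy\cap W_2|\ge\delta|U|/2$.

\begin{lem}\label{tiles}
There is a constant $c>0$, with $N^c\le q-1$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item There is a union $Z$ of cosets $Bz$, with $|Z|\le N^{1-c}$, such that in every other coset $Bz$ all but a proportion $N^{-c}$ of the cosets $Uy$ are rich.
\item There are a set $J\subseteq T$ and a random set $I\subseteq D$ such that $\Pr[t\in I]=O(|T|^{-1/2})$ for all $t$, and always
$$|I|,|J|=O(|T|^{1/2}),\qquad r_{I,J}=O(1),\qquad|T\setminus IJ|\le N^{-c}|T|.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $1_{W_2}=\sum a_\chi\chi$, so that $\sum|a_\chi|^2\le1$. The variance of $|Uy\cap W_2|/|U|$ is
$$\sum_{\chi\ne1}|a_\chi|^2\,\frac1{|U|}\sum_{u\in U}\frac{\chi(u)}{\chi(1)}=O(q^{-1/2}),$$
since the character ratios at non-central elements are $O(q^{-1/2})$ \cite{Gl}. Apply the inequalities of Chebyshev and Markov.

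(ii) Let the cyclic factors of $T$ have orders $n_i$ and random generators $a_i$. Put $m_i=\lceil n_i^{1/2}\rceil$ and $J_0=\{\prod a_i^{j_i}\mid0\le j_i<m_i\}$. For all $l,m\ge1$,
$$\sum_{\zeta^l=1,\ \zeta\ne1}\Bigl|\frac1m\sum_{j<m}\zeta^j\Bigr|^2\le\frac{l\lceil m/l\rceil}{m}-1\le\frac lm.$$
Suppose a character of $T$ has order $l>1$ on the $i$th factor. Then its mean over $J_0$ has expected squared modulus at most $l/(\varphi(l)m_i)=O(q^{-1/3})$. By Parseval's identity, we can fix the $a_i$ so that $D$ has density at least $\delta/2$ in all but a proportion $O(q^{-1/3})$ of the translates of $J_0$.

Cover $T$ by a grid of translates of $J_0$ with multiplicity at most $2^r$. After shifting the grid, all but a proportion $O(q^{-1/3})$ of its boxes have this density. Form $I$ by choosing a random element of $D$ in each such box, and put $J=J_0J_0^{-1}$. Then $IJ$ contains these boxes. Each translate of $J$ meets $O(1)$ boxes, so $r_{I,J}=O(1)$.
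\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
(a) Put $X=IU\subseteq W_1$. In each coset $Bz\not\subseteq Z$ choose a random $b$. Then choose a random element of $W_2$ in each rich coset $Ujb$, $j\in J$. Let $Y$ be the union of these clusters. Both $X$ and $Y$ have size $O(N^{1/2})$. An equation $z=xy$ with $x\in iU$ and $y\in Ujb$ determines $b$ and $ij$. Hence $r_{X,Y}=O(1)$, whatever choices were made.

Let $z\notin Z$. Then $zb^{-1}\in tU$, with $t\in T$ uniform and independent of $I$. If $t=ij$ with $i\in I$, $j\in J$, and $Ujb=Ui^{-1}z$ is rich, then $z\in XY$. Therefore
$$\Pr[z\notin XY]\le N^{-c}+\sum_{Ui^{-1}z\text{ not rich}}\Pr[i\in I]\,\frac{|J|}{|T|}=O(N^{-c}).$$
So $\lceil2/c\rceil$ independent copies of $(X,Y)$ cover $G\setminus Z$ with probability $1-o(1)$.

\smallskip
(b) Using a box and a grid, write $T=I'J'$ with $r_{I',J'}=O(1)$, $|I'|\asymp|T|^{1/2}N^{-c/2}$ and $|J'|\asymp|T|^{1/2}N^{c/2}$. Put $X_0=I'U$. In each coset $Bz\subseteq Z$ choose a random $b$, and then a random element of each $Ujb$, $j\in J'$. These elements form $Y_0$. Then $X_0Y_0=Z$, $r_{X_0,Y_0}=O(1)$, and both sets have size $O(N^{(1-c)/2})$.

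Apply Proposition \ref{rect} with $\eps=c/10$, and put
$$X'=\bigcup_s(X_0\cap A_s)g_s\subseteq W_1,\qquad Y'=\bigcup_sg_s^{-1}(Y_0\cap B_s)\subseteq W_2.$$
These sets have size $O(N^{1/2})$, and $X'Y'\supseteq Z\setminus\bfZ(G)$. Each element has $O(1)$ representations using the same index $s$ on both sides.

\smallskip
(c) Every remaining representation has the form $z=aey$, in one of three ways:
$$\begin{array}{lll}
a\in IU,&e=g_s^{-1},&y\in Y_0;\\
a\in I'U,&e=g_sg_t^{-1}\ (s\ne t),&y\in Y_0;\\
a\in I'U,&e=g_s,&y\in Y.
\end{array}$$
In each row the elements $e$ are uniform, and they are pairwise independent apart from the pairs $e,e^{-1}$. So we may fix the $g_s$ so that every $e$ lies in the big cell and each coset $Be$ occurs at most twice in a row. Then $z$ and $y$ leave at most two possibilities for $(a,e)$.

It remains to bound the number of chosen $y$ in the set $F_z$ of all products $e^{-1}a^{-1}z$ from one row. As $U\cap eBe^{-1}=1$, this set meets each coset $Bb$ in at most $N^{2\eps}|I|$ points for the first row, and $N^{2\eps}|I'|$ points for the others. A point of $Z$ lies in $Y_0$ with probability $|J'|/|B|$, and any point lies in $Y$ with probability $O(|J|/|B|)$. Since $|B|^2\asymp N|T|$, the expected number of chosen elements in $F_z$ is $O(N^{2\eps-c/2})$ in each case. For one cluster with $b$ given, it is
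$$O(N^{2\eps}|T|^{1/2}/|U|)=O(N^{2\eps-c/2}).$$
Lemma \ref{cluster}, applied with the copies of $I$ fixed, bounds all these representations with probability $1-o(1)$.

Take the unions of the sets in (a) and (b). Finally, add one factorization in $W_1W_2$ of each central element, which exists by \cite{LST1}. Each added element increases any number of representations by at most one.
\end{proof}

\section{Character Estimates}

From now on $G$ is a quasisimple classical group of large rank, and $o(1)$ refers to the rank tending to infinity, uniformly in $q$. We use three known results on irreducible characters $\chi$ of $G$.

\begin{enumerate}[(C1)]
\item There is an absolute $\sigma\in(0,1/2)$ such that $|\chi(g)|\le\chi(1)^{1-\sigma\alpha}$ whenever $|g^G|\ge N^\alpha$ \cite[Theorem A]{LT2}.
\item For each $\eta>0$ there is $\delta>0$ such that $|\bfC_G(g)|\le N^\delta$ implies $|\chi(g)|\le\chi(1)^\eta$ \cite[Theorem 1.3]{GLT}.
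\item For each $\eta>0$, $\sum_{\chi\ne1}\chi(1)^{-\eta}=o(1)$ \cite[Theorem 1.2]{LiS}.
\end{enumerate}

By (C3), $G$ has $N^{o(1)}$ classes. So at most $N^{\alpha+o(1)}$ elements lie in classes of size less than $N^\alpha$.

\begin{lem}\label{escape}
Let $H\le G$, and let $g\in G$ be random.
\begin{enumerate}[\rm(i)]
\item If $|\gamma^G|\ge N^\alpha$, then $\Pr[\gamma^g\in xH]\le N^{o(1)}[G:H]^{-\sigma\alpha/3}$ for all $x$.
\item Fix $\eps>0$. If $U\le G$, $|U|\ge N^\eps$ and $|H|\le N^{3/5}$, then the expectation of $|U\cap H^g|/|U|$ is at most $N^{-\sigma\eps/20}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=[G:H]$ and $1_H^G=\sum m_\chi\chi$. Then $m_\chi\le\chi(1)$, $\sum m_\chi\chi(1)=m$, and
$$\sum_{xH}\Pr[\gamma^g\in xH]^2=\frac1m\sum_\chi m_\chi\chi(1)\frac{|\chi(\gamma)|^2}{\chi(1)^2}.$$
The degrees up to $m^{1/3}$ contribute at most $N^{o(1)}m^{-1/3}$. By (C1), the others contribute at most $m^{-2\sigma\alpha/3}$. This proves (i). For (ii), apply (i) with $\alpha=\eps/2$ to all but $N^{\eps/2+o(1)}$ elements of $U$.
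\end{proof}

\begin{lem}\label{product}
For each $\alpha>0$ there is $c>0$ with the following property. Let $G$ be normal in a finite group $\Gamma=\langle G,s\rangle$, with $|s^G|\ge N^\alpha$, and let $t\in G$ satisfy $|\bfC_G(t)|=N^{o(1)}$. For all but $N^{1-c}$ elements $g\in Gs^{-1}$, at least $N^{-o(1)}|s^G|$ elements $s'\in s^G$ satisfy $gs'\in t^\Gamma$.
\end{lem}

\begin{proof}
We have $s^\Gamma=s^G$. By Clifford theory, an irreducible character of $\Gamma$ which is nonzero at $s$ is irreducible on $G$. By the Frobenius formula, the proportion of suitable $s'$ is therefore
$$\frac{|t^\Gamma|}{N}\Bigl(1+\sum_\chi\frac{\chi(g)\chi(s)\bar\chi(t)}{\chi(1)}\Bigr),$$
where $\chi$ runs over one extension of each nontrivial $\Gamma$-invariant irreducible character of $G$.

The mean of $\chi(s^{-1}s')$ over $s'\in s^G$ is $|\chi(s)|^2/\chi(1)$. All but a proportion $N^{-\alpha/3}$ of the elements $s^{-1}s'\in G$ have class size at least $N^{\alpha/2}$. So (C1) gives $|\chi(s)|\le2\chi(1)^{1-4\eta}$, where $\eta=\sigma\alpha/16$.

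By (C2), for some $\delta>0$ the bound $|\chi(x)|\le\chi(1)^\eta$ holds for $x=t$ and for all but $N^{1-\delta}$ elements $x\in G$. The mean of $|\chi|^{2m}$ over $Gs^{-1}$ is the trace of $s^{-1}$ on the $G$-invariants of $(\chi\bar\chi)^m$, so it is at most the mean over $G$. Let $m$ be the largest positive integer with $\chi(1)^{2m}\le N^\delta$, or let $m=1$ if there is none. In both cases that mean is at most $2\chi(1)^{2m\eta}$, and $\chi(1)^{2m}\ge N^{\delta/2}$.

By Markov's inequality, $|\chi(g)|\le\chi(1)^{2\eta}$ outside a proportion $2N^{-\delta\eta/2}$ of $Gs^{-1}$. Discard these exceptions for each of the $N^{o(1)}$ characters. For the remaining $g$, the sum has modulus at most $2\sum\chi(1)^{-\eta}=o(1)$.
\end{proof}

\section{Word Values in Cosets}

We first produce common values of the two words.

\begin{lem}\label{wreath}
There are nonzero integers $v_1,\dots,v_k$, with no quotient $v_i/v_j$ a negative integer, such that $(\xi^{v_1},\dots,\xi^{v_k})$ is a value of both $w_1$ and $w_2$ on $\langle\xi\rangle\wr\mathsf A_k$, for every cyclic group $\langle\xi\rangle$.
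\end{lem}

\begin{proof}
Let $w_1$ lie in the finitely generated free group $F$. The series obtained by iterating $E\mapsto[E,E]E^3$ has trivial intersection. Let $E$ be its last term containing $w_1$, and $(f_i)$ a transversal of $E$. The classes $\omega_i$ of $f_iw_1f_i^{-1}$ in the free abelian group $E/[E,E]$ are nonzero. Any homomorphism $\phi\colon E\to\ZZ$ induces a homomorphism $F\to\ZZ\wr(F/E)$ sending $w_1$ to $(\phi(\omega_i))_i$. The $3$-group $F/E$ acts by even permutations.

Define $\omega'_j$ and $\phi'$ likewise for $w_2$. The list of products $\phi(\omega_i)\phi'(\omega'_j)$ gives a value of $w_1$ when grouped by $j$, and of $w_2$ when grouped by $i$. The tensors $\omega_i\otimes\omega'_j$ form an orbit of a group of odd order, so none is a negative multiple of another. The required conditions on the list thus exclude countably many proper algebraic sets of real pairs $(\phi,\phi')$. They are also open conditions. Choose a rational pair satisfying them and clear denominators.
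\end{proof}

For $\xi\in SL_m(q)$, the matrix $\xi^\sharp:=\bigoplus_i\xi^{v_i}$ is thus a value of both words on $SL_{km}(q)$. For a prime $e$, let $\mu_e\in\FF_{q^e}$ have order $(q^e-1)/(q-1)$, and view it in $SL_e(q)$. If $e$ is large in terms of the $v_i$, then
\begin{equation}\label{eig}
\begin{gathered}
\text{the eigenvalues of $\mu_e^\sharp$ have degree $e$ over $\FF_q$,}\\
\text{and none is the inverse of an eigenvalue.}
\end{gathered}
\end{equation}
Indeed, the order of $\mu_e$ exceeds $|v_i|(q-1)$, which gives the first assertion. If the second fails, this order divides some $v_iq^a+v_j$ with $0\le a\le e/2$. Comparing sizes gives $v_j=-q^av_i$, which is excluded.

\subsection*{The geometry}
Let $\KK=\FF_q$ for symplectic and orthogonal groups, $\KK=\FF_{q^2}$ for unitary groups, and $\KK=\FF_q\times\FF_q$ for linear groups. Let $V=\KK^n$ carry the corresponding non-degenerate form. In the linear case $V=\FF_q^n\oplus(\FF_q^n)^*$, with
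$$\langle(v,f),(v',f')\rangle=(f'(v),f(v')),$$
and the isometry group is $GL_n(q)$. Let $G=G(V)$ be the derived group of the isometry group, and put $Q=|\KK|$. In all cases $N=Q^{n^2/2+O(n)}$. The set $W:=w_1(G)\cap w_2(G)$ is invariant under conjugation by all isometries.

In the linear case a \emph{subspace} is a free submodule, the dimension of a submodule is its least number of generators, and the rank of a matrix is the smaller of the ranks of its two components. Eigenvalues are always those of the underlying $\FF_q$-linear map. \emph{Singular} means totally singular, and singular subspaces $A,B$ are \emph{opposite} if $V=A^\perp\oplus B$. Given such a pair, $GL(A)$ acts by isometries, dually on $B$ and trivially on $(A+B)^\perp$, and $SL(A)\le G$. We use three elementary facts.

\begin{enumerate}[(G1)]
\item For $A$ singular of dimension $a$, let $U_A\le G$ consist of the isometries trivial on $A$ and $A^\perp/A$. It has order $Q^{an-3a^2/2+O(n)}$ and acts simply transitively on the subspaces opposite to $A$.
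\item Let $E$ be a submodule of dimension $m\le n/10$, and let $a\le n/10$. Prescribe the functionals $\langle\cdot,f_i\rangle$ on $E$ and the form on the span of $f_1,\dots,f_a$. The tuples $(f_i)$ with these data which are independent modulo $E$ form one orbit of the pointwise stabilizer of $E$ in $G$. There are at least $Q^{a(n-m)-a^2/2-3a}$ of them.
\item If $g$ stabilizes a singular subspace $A$, with pairwise disjoint spectra on $A$, $A^\perp/A$ and $V/A^\perp$, then $U_Ag$ is a single $U_A$-class.
\end{enumerate}

Transitivity in (G2) is Witt's theorem. For the count, choose the $f_i$ in turn. The linear conditions put $f_i$ in a coset of a submodule of size at least $Q^{n-m-i+1}$. That submodule contains a hyperbolic plane, so a proportion at least $1/(2q)$ of the coset has the prescribed length. A proportion at most $2q^{-n/2}$ violates independence. In (G3), an element of $U_A$ commuting with $g$ preserves its primary decomposition, and so is trivial.

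\subsection*{The construction}
Put $\theta=10^{-5}/k$. Fix distinct primes $e_0,e_1,e_2>1/\theta$ satisfying \eqref{eig} for all $q$. Let $W^*(G)$ be the set of elements of $W$ with no eigenvalue of degree divisible by $e_0$. A $\KK$-linear map has \emph{type $e$} if it is similar to a direct sum of copies of $\mu_e^\sharp$.

Fix a sufficiently small $\eps>0$, and choose a prime $\ell\nmid n$ with $d:=ke_0\ell\sim\eps n$. Write $V=(A\oplus A^*)\perp V'$, with $A,A^*$ opposite of dimension $d$, and put $G'=G(V')$. Identify $A$ with $\EE^k\otimes_{\FF_q}\KK$, where $\EE=\FF_{q^{e_0\ell}}$. Let $T$ be the kernel of the norm $\EE^\times\to\FF_{q^{e_0}}^\times$. Choose $\lambda\in\EE$ of norm $\mu_{e_0}$, and let $\xi(v)=\lambda v^{q^{e_0}}$ for $v\in\EE$. Then $\xi^\ell=\mu_{e_0}$, and $\xi$ has determinant $1$ over $\FF_q$. Put
$$x_0=\xi^\sharp\in SL(A),\qquad U=U_AT^k,\qquad P=UG'.$$
Thus $U\lhd P$, and $x_0$ normalizes $U$ and centralizes $G'$.

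\begin{lem}\label{inside}
If $g\in W^*(G')$, then $Ugx_0\subseteq W$.
\end{lem}

\begin{proof}
We have $gx_0\in W$. Since $\ell\nmid v_i$, Hilbert's Theorem 90 shows that all elements of $T^kx_0$ are conjugate in $GL(A)$. The $\ell$th powers of their eigenvalues on $A$ are eigenvalues of $\mu_{e_0}^\sharp$. By \eqref{eig}, (G3) applies.
\end{proof}

Let $Z$ be the set of $z\in G$ such that $\dim(A\cap z^{-1}A)>\theta d$, or the form $\beta_z(v,v')=\langle zv,v'\rangle$ on $A$ has rank less than $d/100$. It is invariant under multiplication by the stabilizer of $A$.

\begin{lem}\label{rare}
If $|\gamma^G|\ge N^{1/200}$ and $a,b\in G$, then $\Pr_g[a\gamma^gb\in Z]\le Q^{-d^2/100}$. In particular, $|Z|\le NQ^{-d^2/100}$.
\end{lem}

\begin{proof}
Let $E,E'$ be singular of dimension at most $d$, and put $l=\lceil\theta d\rceil$. If $\dim(\gamma^gE\cap E')>\theta d$, then $\gamma^g$ maps $l$ independent vectors of $E$ into $E'$. (In the linear case, take $\FF_q$-independent vectors in one component.) There are at most $Q^{2dl}$ choices for the vectors and their images, and the stabilizer of the vectors has index at least $q^{ln/2}$. For small $\eps$, Lemma \ref{escape}(i) gives
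\begin{equation}\label{meet}
\Pr[\dim(\gamma^gE\cap E')>\theta d]\le N^{o(1)}Q^{2dl}q^{-\sigma ln/1200}\le Q^{-d^2}.
\end{equation}
Taking $E=bA$ and $E'=a^{-1}A$ deals with the first condition defining $Z$.

For the second, take $E\subseteq bA$ of dimension $m=\lfloor d/2\rfloor$. Put $j=\lfloor d/5\rfloor$, and choose $f_1,\dots,f_j\in a^{-1}A$ independent modulo $E$. Conjugating $\gamma^g$ by a random $h$ in the pointwise stabilizer of $E$ preserves its distribution. By \eqref{meet}, we may fix $g$ and assume that $\gamma^gE$ contains $u_1,\dots,u_{2j}$ independent modulo $E$. For $z=ah^{-1}\gamma^ghb$, the rank of $\beta_z$ is at least that of the matrix $(\langle u_i,hf_{i'}\rangle)$.

By (G2), this matrix takes any given value with probability at most
$$Q^{j(n-m-2j)}/Q^{j(n-m)-j^2/2-3j}=Q^{-3j^2/2+3j}.$$
At most $2Q^{j^2+3jd/100}$ matrices of this size have rank less than $d/100$; the term $j^2$ allows for one arbitrary component in the linear case. The product of these two bounds is at most $Q^{-d^2/80}$. The last assertion follows by averaging over $a$.
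\end{proof}

\begin{prop}\label{rich}
There is $c_0>0$, depending on $\eps$ and the words, such that for every $z\notin Z$, all but a proportion $N^{-c_0}$ of the cosets $Uy\subseteq Pz$ satisfy
$$|Uy\cap W^*(G)|\ge|U|\,Q^{-d^2/10^4}.$$
\end{prop}

\begin{proof}
We construct elements of $Uy$ which stabilize a two-step singular flag and have prescribed diagonal blocks.

\smallskip
(a) Put $D=A\cap z^{-1}A$. The diagonal copy of $T$ acts freely on $A\setminus\{0\}$, and $|T|\ge Q^{d/(3k)}>|D|^2$. So some $h$ in it has $hzD\cap D=0$. Replacing $z$ by $hz$, we assume $zD\cap D=0$. Let $D_0\subseteq A$ be a subspace of dimension at most $2\theta d$ containing $D+zD$.

Choose $d_1\sim\theta d$ divisible by $2ke_1$, such that $d_2=d-d_1$ is divisible by $ke_2$. On a complement of $D_0$, the form $\beta_z$ has rank greater than $d_1+1$. We claim that it is non-degenerate on some subspace $A_1$ of this complement of dimension $d_1$.

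Over a field, a nonzero form has a non-degenerate line, or else is alternating and has a non-degenerate plane. In the linear case a form of positive rank has a non-degenerate line, since a vector space is not a union of two proper subspaces. Pass to the one-sided orthogonal complement and repeat. This gives a block triangular non-degenerate matrix of size $d_1$ or $d_1+1$. In the second case, delete a block of size one, which exists as $d_1$ is even. This proves the claim. Write $A=A_1\oplus A_2$ with $D_0\subseteq A_2$.

\smallskip
(b) Choose $\tau_2\in GL(A_2)$ of type $e_2$ which agrees with $z$ on $D$. This is possible by conjugation, since $D\cap zD=0$ and a map of type $e_2$ moves some subspace of dimension at least $d_2/3$ to a disjoint one. (Take alternate vectors in cyclic bases.) The centralizer of $\tau_2$ has order at most $Q^{\theta d^2}$. Conjugating by the pointwise stabilizer of $D_0$ in $GL(A_2)$ therefore gives at least
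\begin{equation}\label{count1}
Q^{d_2(d_2-2\theta d)-\theta d^2-O(n)}
\end{equation}
choices of $\tau_2$.

Let $\pi\colon A\to A_2$ be the projection along $A_1$. Extend it to $A+z^{-1}A$ by $\pi(z^{-1}v)=\tau_2^{-1}\pi(v)$ for $v\in A$. The two definitions agree on $D$. By (G2), there are at least
\begin{equation}\label{count2}
Q^{d_2(n-2d)-d^2/2-O(n)}
\end{equation}
singular subspaces $B_2$ with a basis $(f_i)$ for which the $\langle\cdot,f_i\rangle$ restrict to the coordinates of $\pi$ in a fixed basis of $A_2$.

Fix $\tau_2$ and $B_2$. Both $B_2$ and $zB_2$ are opposite to $A_2$ and perpendicular to $A_1$. Take $u_2\in U_{A_2}$ with $u_2zB_2=B_2$. For $v\in A_1$ we have $u_2v-v\in A_2\cap B_2^\perp=0$, so $u_2\in U_A$.

The element $u_2z$ acts as $\tau_2$ on $V/B_2^\perp\cong A_2$. Let $z_2$ be its action on $B_2^\perp/B_2\cong V_2:=(A_2+B_2)^\perp$. Since $\det\tau_2=1$, we have $z_2\in G(V_2)$. On $A_1\subseteq V_2$ we have $\langle z_2v,v'\rangle=\beta_z(v,v')$. Hence $A_1$ and $A_1':=z_2^{-1}A_1$ are opposite in $V_2$.

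\smallskip
(c) In this step we work in $V_2$. Put $V_3=(A_1+A_1')^\perp$ and $G_3=G(V_3)$. Then $U_AG_3=U_AG'$ is the pointwise stabilizer of $A$ in $G$. So the cosets of $U$ in $Pz$ are the $Ugz$, $g\in G_3$.

Fix $\tau_1\in GL(A_1)$ of type $e_1$. Consider the map $A_1\oplus A_1'\to A_1$ which is the identity on $A_1$ and $\tau_1^{-1}z_2$ on $A_1'$. By (G2), its coordinates are represented by a basis of a singular subspace $B_1$ with $B_1\cap(A_1+A_1')=0$. For $h\in G_3$, the subspace $hB_1$ has the same properties, and it is opposite to both $A_1$ and $A_1'$. So for $g,h\in G_3$ there is
$$u_1\in U_{A_1}\cap G(V_2)\le U_A$$
such that $u_1gz_2$ stabilizes $hB_1$. It acts as $\tau_1$ on $V_2/(hB_1)^\perp\cong A_1$.

We compute the middle block. For opposite $X,Y$, identify both $X^\perp/X$ and $Y^\perp/Y$ with $(X+Y)^\perp$. Let $s$ be the isometry
$$V_3\cong A_1^\perp/A_1\cong B_1^\perp/B_1\cong(A_1')^\perp/A_1'\cong V_3.$$
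Let $z_3$ be the isometry of $V_3$ induced by $z_2\colon(A_1')^\perp/A_1'\to A_1^\perp/A_1$. Replacing $B_1$ by $hB_1$ replaces $s$ by $hsh^{-1}$, and $u_1$ is trivial on $A_1^\perp/A_1$. Thus $u_1gz_2$ acts on $(hB_1)^\perp/hB_1\cong A_1^\perp/A_1\cong V_3$ as
$$gz_3\cdot hsh^{-1}.$$
This lies in $G_3$ because $\det\tau_1=1$. In particular $G_3z_3=G_3s^{-1}$.

For $v\in V_3$, choose $a\in A_1$ with $v+a\perp B_1$, and then $f\in B_1$ with $v+a+f\perp A_1'$. Then $sv-v$ is the projection of $f$ to $V_3$. The map $a\mapsto f$ is bijective. Since $B_1\cap(A_1+A_1')=0$, the map $v\mapsto a$ is onto and the projection is injective on $B_1$. So the image of $s-1$ is a subspace of dimension $d_1$. Applying (G2) to a basis of it gives
\begin{equation}\label{count3}
|s^{G_3}|\ge Q^{d_1(n-2d)-2d_1^2}.
\end{equation}

\smallskip
(d) Let $e$ be the largest prime such that $V_3$ has a singular subspace of dimension $ke$, and let $t\in G_3$ be given by $\mu_e^\sharp$ on that subspace. By the prime number theorem, all eigenspaces of $t$ have dimension $o(n)$. So its centralizer has order $N^{o(1)}$. By Lemma \ref{product}, for all but a proportion $N^{-c}$ of $g\in G_3$, at least $N^{-o(1)}|s^{G_3}|$ of the conjugates $hsh^{-1}$ make the middle block conjugate to $t$ under an isometry.

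For these, $y=u_1gu_2z\in Ugz$ stabilizes the flag $B_2\subset B_2+hB_1$. By \eqref{eig} and two applications of (G3), $y$ is conjugate under an isometry to the block diagonal element given by $\tau_2,\tau_1,t$. Hence $y\in W^*(G)$. The primary decomposition of $y$ determines $B_2$, $\tau_2$ and $hB_1$. So different triples $(\tau_2,B_2,hsh^{-1})$ give different elements $y$.

By Markov's inequality, all but a proportion $2N^{-c}$ of the cosets are successful for at least half of the pairs $(\tau_2,B_2)$. Multiplying \eqref{count1}--\eqref{count3}, we find that each such coset contains at least
$$Q^{dn-3d^2/2-7\theta d^2}\ge|U|\,Q^{-8\theta d^2}$$
elements of $W^*(G)$.
\end{proof}

\section{Classical Groups of Large Rank}

Now $G$ is the simple group and $W=w_1(G)\cap w_2(G)$. Let $S$ be the union of the classes of size less than $N^{1/100}$, so that $|S|\le N^{1/50}$. We first collect what we need from \S5.

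\begin{prop}\label{frame}
For every sufficiently small $\eps>0$ there is $c>0$ such that the following holds in large rank, with $\Lambda=N^{\eps^2/60}$. There are subgroups $U\le M\le R\le P$ with $U\lhd P$, an element $x_0$ normalizing $U$ and $P$, and a set $Z=PZ=x_0Z$, such that:
\begin{enumerate}[\rm(i)]
\item $R=M\rtimes G(V'')$ for a non-degenerate subspace $V''$, and
$$N^\eps\le|U|\le|M|\le N^{3\eps},\quad[G:R]\le N^{3\eps},\quad[M:U]\le\Lambda^{1/100}.$$
\item For all but a proportion $N^{-c}$ of $x\in Px_0$, each of $Mx$ and $xM$ contains a coset of $U$ lying in $W$.
\item Call $Uy$ \emph{rich} if $|Uy\cap W|\ge|U|\Lambda^{-1/50}$. For $z\notin Z$, all but a proportion $N^{-c}/[M:U]$ of the cosets $Uy\subseteq Pz$ are rich.
\item $|Z|\le N/\Lambda$, and $\Pr_g[a\gamma^gb\in Z]\le1/\Lambda$ for all $a,b\in G$ and $\gamma\notin S$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $U,P,x_0,Z$ from \S5. A scalar in $P$ has order dividing $\ell$, and $\ell\nmid2n$. So $P$ embeds in the simple group. Also $Z$ is invariant under scalars. Repeat the construction inside $G'$ with a much smaller parameter, obtaining $U'$ and $U'G(V'')$ with $|U'|\le\min(N^{c_0/2},\Lambda^{1/100})$. Put $M=UU'$ and $R=MG(V'')$.

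Then (i) follows from (G1), (iii) from Proposition \ref{rich}, and (iv) from Lemma \ref{rare}. The last two results, applied to $G'$, show that $U'g$ meets $W^*(G')$ for all but a proportion $N^{-c}$ of $g\in G'$. Lemma \ref{inside} now gives (ii) for $Mx$, and conjugation by $x$ gives it for $xM$.
\end{proof}

The elements of $S$ will be represented one at a time.

\begin{lem}\label{single}
In large rank, every $z\in G$ is a product $xy$ with $x\in w_1(G)$, $y\in w_2(G)$ and $|x^G|,|y^G|\ge N^{9/10}$.
\end{lem}

\begin{proof}
There are regular semisimple $s_i\in w_i(G)$ with $\sum_\chi|\chi(s_1)\chi(s_2)|$ bounded in terms of the words; see the proof of \cite[Theorem 3.8]{LT1}, which rests on \cite[\S6]{LST1}. Let $\nu$ be the support of $z$, that is, the codimension of its largest eigenspace on the natural module. For $\chi\ne1$ we have $|\chi(z)|/\chi(1)\le q^{-\sqrt\nu/481}$ \cite[Theorem 1.2.1]{LST1}. So the Frobenius formula gives $z\in s_1^Gs_2^G$, unless $z=1$ or both $q$ and $\nu$ are bounded.

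In these cases a lift of $z$ acts as a scalar $\lambda$ of bounded order on a non-degenerate subspace of bounded codimension (cf.\ the proof of \cite[Lemma 3.7]{LT1}). Let $l$ be $100$ times the order of $\lambda$, and let $\xi$ be a permutation matrix with two cycles of length $l\prod|v_i|$. All cycle lengths of $\xi^\sharp$ are multiples of $l$. So $\lambda(\xi^{-1})^\sharp$ is conjugate to $(\xi^{-1})^\sharp$ by a diagonal matrix.

Write $V=(A\oplus A^*)\perp V_1$, where the lift acts as $\lambda$ on $A\oplus A^*$, the size of $\xi^\sharp$ divides $\dim A$, and $\dim V_1$ is bounded but large. We may arrange that its restriction to $V_1$ is trivial or non-central in $G(V_1)$. Every non-central element of a large quasisimple group is a product of a value of $w_1$ and a value of $w_2$ \cite[Theorem 1.6]{GT}. Write the restriction as such a product $x_1y_1$.

Let $\pi\in SL(A)$ be a sum of copies of $\xi^\sharp$, and take $x=\pi\oplus x_1$ and $y=\lambda\pi^{-1}\oplus y_1$. Their eigenspaces on the natural module have dimension at most $n/100+O(1)$. So their centralizers have order at most $N^{1/50+o(1)}$.
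\end{proof}

Together with Theorem \ref{bounded}, the next result proves Theorem \ref{main}.

\begin{thm}
Theorem \ref{main} holds for simple classical groups whose rank is sufficiently large in terms of $w_1,w_2$.
\end{thm}

\begin{proof}
Fix a small $\eps$ and the data of Proposition \ref{frame}. Inside $G(V'')$ choose a product $L\times E$, where $L$ is the classical group of a non-degenerate subspace and $E$ is elementary abelian, such that
$$|U||L|\le N^{1/2}\le|U||L||E|,\qquad|E|=N^{o(1)}.$$
This is possible because adding a hyperbolic plane multiplies $|L|$ by $Q^{O(n)}$, and a summand of dimension $O(\sqrt n)$ supports an elementary abelian unipotent group at least that large. Write $E=IJ$ with $r_{I,J}\le2$ and $|I||U||L|\asymp N^{1/2}$, taking for $I$ the product of a subgroup and an interval in one cyclic factor. Put $H_0=MLE$, so that $|H_0|\le N^{1/2}\Lambda^{1/50}$.

\smallskip
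(a) \emph{Factors for $Z\setminus S$.} Fix a classical subgroup $L_1\le G(V'')$ of order $N^{1/2+o(1)}\Lambda^{-1/2}$. Apply Proposition \ref{frame} again, with $\eps_1=\eps^2/10^4$, and write $c_1,\Lambda_1$ for the resulting constants. We perform $m$ independent rounds, where $m$ is a constant chosen below.

In round $s$, conjugate the new data by a random element of $G$, and call the result $U_1,M_1,R_1,P_1,x_1,Z_1$. Choose a random $g\in P_1x_1$, and put
$$D=M_1(L_1\cap R_1),\qquad H_s=g^{-1}Dg.$$
In each coset $M_1x\subseteq Dg$, select one coset of $U_1$ lying in $W$, if there is one. Let $X_s\subseteq gH_s$ be the union of these. In each coset $Dz$ meeting $Z$, choose a random $b$. Then choose a random element of $W$ in each rich coset of $U_1$ in $g^{-1}M_1b$. Let $Y_s$ be the union of these clusters.

The order of $D$ is within a factor $N^{3\eps_1}$ of $|L_1|$, and $DZ=M_1Z$. Hence
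$$|X_s|\le|H_s|\le N^{1/2}\Lambda^{-1/3},\qquad|Y_s|\le|M_1|^2|Z|/|D|\le N^{1/2}.$$
An equation $z=xy$ with $x\in X_s$, $y\in Y_s$ determines in turn $b$, $M_1x=M_1zb^{-1}g$, $U_1x$, $U_1y$ and $y$. So $r_{X_s,Y_s}\le1$. Conversely, $z\in Z$ lies in $X_sY_s$ if a coset was selected in $M_1zb^{-1}g$ and all cosets of $U_1$ in $g^{-1}M_1b$ are rich.

Fix $z\in Z\setminus S$. By (iv), $\Pr[z\in Z_1]\le1/\Lambda_1$. Given the conjugation, $g$ is independent of $b$. So (ii) and (iii) yield
\begin{equation}\label{miss}
\Pr[z\notin X_sY_s]\le\Lambda_1^{-1}+2N^{-c_1}.
\end{equation}
When $z\in X_sY_s$, let $y_s$ be its second factor.

\smallskip
(b) \emph{Separating the rounds.} Let $H$ be any fixed subgroup of order at most $N^{1/2}\Lambda^{1/50}$. We bound the probability that $y_s$ exists and $Hy_s$ contains another element of $Y_s$.

The other clusters lie in $g^{-1}M_1Z$. Given $g$, the conjugation and the cluster of $y_s$, they contain any one point with probability at most $|M_1|/|D|$. Since $y_s\in g^{-1}M_1b$, they meet $Hy_s$ with probability at most
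$$\frac{|M_1|}{|D|}\sum_{a,a'\in M_1}|\{h\in H\mid a\,ghg^{-1}a'b\in Z\}|.$$
Average over $g$, enlarging its range to $G$ at the cost of a factor $N^{3\eps_1}$. By (iv), the result is at most
$$N^{12\eps_1}\,\frac{|H|/\Lambda+|S|}{|D|}\le\Lambda^{-1/3}.$$

The cluster of $y_s$ has at most $\Lambda_1^{1/100}$ other elements. Each lies in $Hy_s$ with conditional probability at most $\Lambda_1^{1/50}|U_1\cap H|/|U_1|$. By Lemma \ref{escape}(ii), the total is on average at most $\Lambda_1N^{-\sigma\eps_1/20}\le N^{-\sigma\eps_1/30}$.

Say that round $s$ \emph{fails against $H$} if $z\notin X_sY_s$, or $Hy_s$ contains another element of $Y_s$. With \eqref{miss}, we have shown that this has probability at most $N^{-c_2}$, for a constant $c_2>0$ independent of $H$ and $m$.

Delete from each $Y_s$ every element which shares a coset $H_ty$ with another element of $Y_s$, for some $t\ne s$ with $0\le t\le m$. If $z$ is now in no $X_sY_s$, then each round $s$ failed against some $H_{t(s)}$ with $t(s)\ne s$. There are $m^m$ possible functions $t$. For each of them, in the increasing or in the decreasing order of $1,\dots,m$, at least $m/2$ rounds $s$ have $t(s)=0$ or come after $t(s)$. Exposing the rounds in that order, we see that $z$ is uncovered with probability at most $m^mN^{-c_2m/2}$. Take $m=\lceil4/c_2\rceil$. Then all of $Z\setminus S$ is covered with probability $1-o(1)$.

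By Lemma \ref{escape}(ii), the expectation of $|U\cap H_s|/|U|$ is at most $N^{3\eps_1-\sigma\eps/20}=o(1/\Lambda)$. We may therefore fix rounds which cover $Z\setminus S$ and satisfy
\begin{equation}\label{inter}
|U\cap H_s|\le|U|/\Lambda\qquad(1\le s\le m).
\end{equation}
After the deletions, $r_{X,Y_s}\le1$ whenever $X$ lies in a left coset of $H_t$ with $t\ne s$. In particular $r_{X_t,Y_s}\le1$ for all $s,t\ge1$.

\smallskip
(c) \emph{Factors for $G\setminus Z$.} Choose a random $g\in Px_0$. In each coset $gilM$, with $i\in I$ and $l\in L$, select one coset of $U$ lying in $W$, if there is one. Let $X\subseteq gH_0$ be their union. In each coset $H_0z$ outside $Z$, choose a random $b$. Then choose a random element of $W$ in each rich coset of $U$ in $MJb$. Let $Y$ be the union of these clusters. Then
$$|X|\le|I||L||U|=O(N^{1/2}),\qquad|Y|\le\frac{N|J|}{|U||L||E|}=O(N^{1/2}).$$

Suppose $z=xy$, with $x\in X\cap gilM$ and $y\in Y\cap Mjb$. Then $z$ determines $b$, and the image of $g^{-1}zb^{-1}$ in $H_0/M=L\times E$ is $(l,ij)$. Each of the at most two choices of $(i,j)$ determines $xU$, then $Uy$, then $y$. So $r_{X,Y}\le2$, whatever choices were made.

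For $z\notin Z$, the element $h=g^{-1}zb^{-1}\in H_0$ is uniform and independent of $g$. Fix $h$ and a corresponding triple $(l,i,j)$. Then $gil$ is uniform in $Px_0$, and $jb$ is uniform in $Px_0^{-1}z$. By (ii) and (iii), $\Pr[z\notin XY]\le2N^{-c}$. So $\lceil2/c\rceil$ independent copies of $(X,Y)$ cover $G\setminus Z$ with probability $1-o(1)$.

By (b), $r_{X,Y_s}\le1$. To bound $r_{X_s,Y}$, apply Lemma \ref{cluster} to the cosets $H_sy$. A point lies in $Y$ with probability $O(N^{-1/2}\Lambda^{1/50})$, so the expected size of $Y\cap H_sy$ is $O(\Lambda^{1/50-1/3})$. For one cluster with $b$ given, \eqref{inter} bounds it by
$$|J|\,[M:U]\,\Lambda^{1/50-1}\le\Lambda^{-1/2}.$$
Hence $r_{X_s,Y}=O(1)$ with probability $1-o(1)$.

Taking unions of boundedly many sets, we obtain $X^*,Y^*\subseteq W$ of size $O(N^{1/2})$, with $X^*Y^*\supseteq G\setminus S$ and $r_{X^*,Y^*}=O(1)$.

\smallskip
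(d) \emph{The set $S$.} For each class in $S$, fix a representative $z_0=xy$ as in Lemma \ref{single}. For $z$ in that class put $(x_z,y_z)=(x^g,y^g)$, where $g$ is random subject to $z_0^g=z$. For every $a\in G$,
$$\sum_{z\in S}\Pr[x_z=a]\le|S|N^{-0.9}\le N^{-0.88},$$
and likewise for $y_z$. Put
$$C_1=X^*\cup\{x_z\mid z\in S\},\qquad C_2=Y^*\cup\{y_z\mid z\in S\}.$$
Then $C_1C_2=G$ and $|C_i|=O(N^{1/2})$.

Fix $a\in G$. The events $a\in x_zY^*\cup X^*y_z$ are independent, with total probability $O(N^{-0.38})$. So three of them occur with probability $o(1/N)$. The events $x_zy_{z'}=a$ with $z\ne z'$ have total probability at most $N^{-0.86}$. So two of them with disjoint index pairs occur with probability $o(1/N)$. We may assume that neither happens for any $a$.

Distinct representations $a=x_zy_{z'}$ have distinct first indices and distinct second indices. Thus each index pair meets at most two others, and at most three representations have $z\ne z'$. At most one has $z=z'$, namely for $z=a$. It follows that $r_{C_1,C_2}\le r_{X^*,Y^*}+8=O(1)$.
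\end{proof}

\end{document}
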